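# Pairs of atoms at opposite momenta in an equilibrium lattice Bose gas at any interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogoliubov theory describes the depletion of a weakly interacting condensate as pairs of atoms with opposite momenta [1]. Such pairs have been detected in a lattice gas [2], and their signal falls at strong interactions, where that theory fails [3]. Here we prove that, in the repulsive Bose–Hubbard model, pairing is equivalent to Bose–Einstein condensation. At any interaction strength, temperature and filling, a condensate forces a positive correlation between the populations of every pair of distinct opposite momenta. The bound is uniform in the momentum and survives the thermodynamic limit, taken with a symmetry-breaking field that is then removed. Conversely, the mean pair amplitude never exceeds the condensate density. We also prove that opposite momenta have the statistics of a two-mode squeezed thermal state. In this setting, the hypotheses used so far to infer entanglement from atom counting [2,4] become theorems.

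---

Correlations between individual atoms test a many-body theory far more closely than densities do. They can now be measured in gases for which no controlled approximation exists. It is then useful to know which features of the weak-coupling picture are exact.

Tenart *et al.* [2] observed $k/{-k}$ pairs in a weakly interacting lattice gas and analysed them within the Bogoliubov approximation. Their data imply entanglement if Wick's theorem holds and $\langle a_k^\dagger a_{-k}\rangle=0$. Gondret *et al.* [4] removed the second hypothesis and kept the first. Bureik *et al.* [3] found, in experiments and in simulations of quantum rotors, that strong interactions suppress the pairing. This leaves open whether a condensate can lose its pairs altogether. Rigorous descriptions of the pair structure exist in the Gross–Pitaevskii and mean-field limits [5,6]. In the thermodynamic limit, the Bogoliubov momentum density was recently derived for dilute hard spheres [7]. All these theorems need a small parameter. The results below need none.

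The mechanism has two parts. Repulsion fixes the sign of the pair amplitude, at equal and unequal imaginary times. A contact interaction also gives this amplitude a cusp at equal times, with the same slope at all momenta. The sign constraint and the cusp are incompatible with a vanishing amplitude.

We consider a periodic cubic lattice of $M=L^d$ sites, with $d\ge1$ and $L\ge3$, and the Hamiltonian

$$
K=K_0-h\sum_x(b_x+b_x^\dagger),\qquad 
K_0=-J\sum_{\langle xy\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\frac U2\sum_x\hat n_x(\hat n_x-1)-\mu\hat N. \tag{1}
$$

Here $J>0$ and $0<U\le\infty$, with $U=\infty$ denoting hard-core bosons. Averages are taken in the Gibbs state at temperature $T=1/\beta\ge0$. We write $\psi=\langle b_x\rangle$, $\sigma=\langle b_x^2\rangle$ and $\rho=\langle\hat n_x\rangle$. The field $h>0$ selects the phase of the condensate, whose density is the usual quasi-average [8],

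$$
\rho_0=\lim_{h\downarrow0}\lim_{L\to\infty}\psi^2 .
$$

The momentum modes are $a_k=M^{-1/2}\sum_xe^{-ik\cdot x}(b_x-\psi)$, where the subtraction affects only $k=0$. With $N_k=a_k^\dagger a_k$, we define

$$
n_k=\langle N_k\rangle,\qquad m_k=\langle a_ka_{-k}\rangle,\qquad G_k=\langle N_kN_{-k}\rangle-n_kn_{-k}.
$$

The connected correlation $G_k$ is the pair signal of Refs. [2,3]. We call $k$ *regular* if $k\ne-k$ in the Brillouin zone, which excludes at most $2^d$ momenta. Our main result is the following.

**Theorem 1 (pairing is equivalent to condensation).** *Fix any $d,J,U,\mu,T$. If $\rho_0>0$, then*

$$
\liminf_{h\downarrow0}\ \liminf_{L\to\infty}\ \min_{k\ \rm regular}G_k>0. \tag{2}
$$

*In all cases,*

$$
\limsup_{h\downarrow0}\ \limsup_{L\to\infty}\ \frac1M\sum_{k\ \rm regular}|G_k|^{1/2}\le\rho_0. \tag{3}
$$

By Eq. (2), neither heating nor stronger repulsion removes the pair signal at any momentum while a condensate remains. By Eq. (3), the fraction of momenta with $G_k\ge\epsilon^2$ is asymptotically at most $\rho_0/\epsilon$. A suppression of the kind seen in Ref. [3] is therefore unavoidable as the condensate disappears.

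For hard-core bosons at $\mu=0$ and even $L$, long-range order is proved at $T=0$ for $d\ge2$ and at low $T$ for $d\ge3$ [9,10]. It implies $\rho_0>0$ [11]. For these gases Eq. (2) holds unconditionally, at infinite repulsion.

We now turn to the size of the effect. Introduce the contact amplitude $\Delta=\langle[[K,b_x],b_x]\rangle$, which equals $U\sigma$ for finite $U$. Also set

$$
D_k=[K,a_k],\qquad W_k=\langle D_k^\dagger D_k\rangle^{1/2}\langle D_kD_k^\dagger\rangle^{1/2}.
$$

**Theorem 2 (pair amplitude).** *For every $L$, $h>0$, $T$ and $k$,*

$$
-m_k\ \ge\ \frac{\Delta^2}{16W_k},\qquad\quad \frac1M\sum_k|m_k|=\psi^2-\sigma. \tag{4}
$$

*Moreover, $W_k$ is bounded uniformly in $k$, $L$ and $h\le J$.*

At $T=0$ one has $4W_k^2\le f_1f_3-f_2^2$, where the $f_j$ are moments of the one-particle spectral function. These are fixed by local averages [12]. As a check, Bogoliubov theory at $T=0$ gives $-m_k=\Delta/2E_k$ and $W_k=E_k\Delta/2$, with $E_k$ the excitation energy. The bound is then one quarter of the Bogoliubov amplitude at every momentum.

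To connect $m_k$ with atom counting, we need the higher correlations. Gaussian limits for Fourier modes are known under hypotheses on the correlation functions [13]. Here the limit follows from the Hamiltonian.

**Theorem 3 (statistics).** *Fix $0<h\le J$ and $r\ge3$. Every normally ordered cumulant of $r$ operators $a_k^\dagger,a_k$ is $O(M^{1/r-1/2})$, uniformly in the momenta. In particular, for regular $k$ and $k'$,*

$$
\langle a_k^\dagger a_{k'}^\dagger a_ka_{k'}\rangle=n_kn_{k'}+\delta_{k',k}\,n_k^2+\delta_{k',-k}\,m_k^2+O(M^{-1/4}). \tag{5}
$$

The moments of the modes $\pm k$ thus approach those of a two-mode squeezed thermal state. In the condensed phase, the normalised bunching and pair amplitudes of Ref. [2] become

$$
g_N^{(2)}=2,\qquad g_A^{(2)}=1+m_k^2/n_k^2 .
$$

The first value agrees with the bunching measured at all the interaction strengths of Ref. [3].

Any separable state of the two modes obeys $|m_k|\le n_k$ [14]. Conversely, the limiting Gaussian state is a mixture of coherent states when $|m_k|\le n_k$. Hence $g_A^{(2)}>g_N^{(2)}$ is necessary and sufficient for its entanglement, at any $U$.

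Equation (4) also shows when entanglement must occur. Let $f_c=\psi^2/\rho$ and $g=\langle\hat n_x(\hat n_x-1)\rangle/\rho^2$. The fraction of momenta that are entangled with their opposite is at least

$$
2\rho\,\big(2f_c-1-\sqrt g\,\big)-2^d/M. \tag{6}
$$

For ground states with $\rho\le1$, this is positive in the limit whenever $f_c>\frac12+\sqrt{dJ/U}$. These statements refer to the state with a selected phase, in which the condensate serves as a phase reference.

In summary, opposite-momentum pairing is an exact property of the whole condensed phase of the repulsive Bose–Hubbard model. We do not prove condensation at finite $U$, and the constant in Eq. (2) is not explicit when the condensate is small. Theorems 1 and 3 concern the homogeneous gas, with $L\to\infty$ taken first. They do not exclude the non-Gaussian correlations found in finite trapped gases [3]. Extending them to a fixed atom number in a trap remains open.

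## METHODS

**Limits and constants.** The function $p(h)=(T/M)\ln Z$, with $Z=\operatorname{Tr}e^{-\beta K}$, is convex and has derivative $2\psi$. Thus $\psi$ increases with $h$. We let $L\to\infty$ along any sequence on which $\psi(h)$ converges for all $h>0$. Such sequences exist by Helly's theorem.

Constants $C$ may depend on $d,J,U,\mu$, on the order of a moment and on an upper bound $T_0$ for $T$. They do not depend on $L$, $k$, $T\le T_0$ or $h\le2J$. Constants $C_h$ may also depend on $h$. All finite-volume estimates are proved for $T>0$. They extend to the ground state, which is unique for $h>0$, by letting $T\to0$ at fixed $L$.

**Hard-core bosons.** For $U=\infty$, $b_x$ is a spin-1/2 lowering operator. Its normally ordered averages coincide with those of the bosonic operator. Write $\varphi(x)=\langle b_0b_x\rangle$ and let $e$ be a unit lattice vector. Direct commutation gives $\Delta=4dJ\varphi(e)+2h\psi$ in this case. For every $U$, the operator $[[K,b_x],b_y]$ vanishes for $x\ne y$ and contains only annihilation operators for $x=y$.

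**Proof of Theorem 1.** Equation (5) gives $G_k=m_k^2+O(M^{-1/4})$ for regular $k$. The sum rule in Eq. (4), with $\sigma\ge0$, then gives Eq. (3). Lemma 3 of the Supplemental Material shows that $\rho_0>0$ keeps $\Delta$ bounded away from zero as $L\to\infty$ and then $h\downarrow0$. Since $W_k\le C$, the inequality in Eq. (4) gives Eq. (2). ∎

**Origin of the tools.** Lemma 1 adapts the quantum Lee–Yang theorem of Asano and of Suzuki and Fisher [15,16]. It uses Griffiths' splitting of a site into spins [17] and a criterion for quadratic forms from Ref. [18]. Recent uses of this theorem for quantum spins include Refs. [19,20]. Bounds on cumulants from zeros go back to Newman [21], and normal fluctuations from zeros to Ref. [22]. The sign of $m_k$ compares longitudinal with transverse fluctuations, a question studied for classical rotators by Dunlop [23]. The passage from time-averaged to equal-time two-point functions follows the idea of Falk and Bruch [24].

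---

# Supplemental Material

## Positivity and local moments

Write $s\cdot b=\sum_xs_xb_x$. Let $\mathcal Z$ be the trace of a finite product of factors

$$
e^{-\tau(K_0-s\cdot b-t\cdot b^\dagger)},\qquad e^{s\cdot b},\qquad e^{t\cdot b^\dagger}.
$$

Each factor has its own complex sources $s,t$. All times $\tau$ are nonnegative and at least one is positive.

Expand in the hopping and the sources, in the occupation basis. Each world-line configuration has a positive weight and contains as many $s$ as $t$ vertices. Hence $\mathcal Z$ has nonnegative Taylor coefficients, $\mathcal Z(0)>0$, and $\mathcal Z$ is invariant under $(s,t)\to(e^{i\theta}s,e^{-i\theta}t)$. Likewise, the Gibbs state has nonnegative matrix elements.

The series converges for all sources. Indeed, on a fixed lattice with finite $U$, $K$ grows quadratically with $\hat N$, so $\operatorname{Tr}e^{-\tau K}$ is finite for all $h,\mu$. Along a world line, the initial atom number is at most its time average plus the number of source vertices. For $\lambda>0$ this gives

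$$
\operatorname{Tr}\,e^{\lambda\hat N}e^{-\tau K(h,\mu)}\le\operatorname{Tr}\,e^{-\tau K(he^\lambda,\ \mu+\lambda/\tau)}<\infty .
$$

Thus $e^{\hat N}e^{-\tau K}e^{\hat N}$ is trace class, while $e^{-\hat N}e^{t\cdot b^\dagger}e^{s\cdot b}e^{-\hat N}$ is bounded. This proves convergence and justifies the trace manipulations below.

Let $E_i$ and $p_i$ be the eigenvalues of $K$ and their Gibbs weights. From $p_i\ln(p_i/p_j)\ge p_i-p_j$ we obtain the standard inequality $\langle A^\dagger[A,K]\rangle\le T\langle[A,A^\dagger]\rangle$. For finite $U$ take $A=b_x^r$, for which

$$
[b_x^r,K]=rU\Big(\hat n_x+\frac{r-1}2\Big)b_x^r-r\,b_x^{r-1}\Big(\mu b_x+h+J\sum_{y\sim x}b_y\Big). \tag{S1}
$$

The Cauchy–Schwarz and Hölder inequalities and translation invariance give $|\langle b_x^{\dagger r}b_x^{r-1}b_y\rangle|\le\langle\hat n_x^r\rangle$. Therefore $\langle\hat n_x^{r+1}\rangle\le C(1+\langle\hat n_x^r\rangle)$. Since $\langle\hat n_x^r\rangle\le\langle\hat n_x^{r+1}\rangle^{r/(r+1)}$, we conclude that

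$$
\langle\hat n_x^r\rangle\le C\quad\text{for each } r. \tag{S2}
$$

Every fixed local polynomial in $b,b^\dagger$ thus has a bounded average. For $U=\infty$ this is automatic.

Now let $A=\sum_xu_x(b_x-\psi)$ with $\|u\|_2\le1$, and set $D=[K,A]$. The spectral moments of $A$ are

$$
f_r=\sum_{ij}(p_i-p_j)(E_j-E_i)^r|A_{ij}|^2 .
$$

Explicitly, $f_1=\langle[A^\dagger,[K,A]]\rangle$, $f_2=\langle[D,D^\dagger]\rangle$ and $f_3=\langle[D^\dagger,[K,D]]\rangle$. Each is a quadratic form in $u$ with a bounded kernel of finite range, so $|f_r|\le C$ for $r\le3$.

For $E_i\neq E_j$, the bound $\coth y\le1+1/y$ gives $p_i+p_j\le|p_i-p_j|\,(1+2T/|E_i-E_j|)$. With the Cauchy–Schwarz inequality,

$$
\langle D^\dagger D+DD^\dagger\rangle\le2Tf_1+\sqrt{f_1f_3}\le C. \tag{S3}
$$

In particular $4W_k^2\le(2Tf_1+\sqrt{f_1f_3})^2-f_2^2\le C$.

## Zeros of the partition function with sources

**Lemma 1.** *Suppose that, for some real $\theta$, all sources satisfy $\operatorname{Re}(e^{i\theta}s_x)>0$ and $\operatorname{Re}(e^{-i\theta}t_x)>0$. Then $\mathcal Z\ne0$.*

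*Proof.* By invariance we may take $\theta=0$.

*Reduction to spins.* Replace each site by $q$ spins 1/2, with $b_x=q^{-1/2}\sum_{i\in x}\sigma_i^-$ and $\hat n_x=\sum_{i\in x}\hat n_i$. The interaction becomes $U\sum_{i<j\in x}\hat n_i\hat n_j$. Insert in the trace the projector $\Pi$ on states that are symmetric on every site.

On these states $\langle n-1|b_x|n\rangle=\sqrt{n\,(1-(n-1)/q)}$ for $n\le q$. This increases to $\sqrt n$ with $q$, while the diagonal energies do not change. The Taylor coefficients of the resulting trace $\mathcal Z_q$ therefore increase to those of $\mathcal Z$, and $\mathcal Z_q\to\mathcal Z$ locally uniformly. By Hurwitz's theorem it suffices to treat $\mathcal Z_q$. The hard-core gas is the case $q=1$.

*Contraction.* To a spin operator $A$ associate the polynomial $\sum_{\alpha,\alpha'}\langle\alpha|A|\alpha'\rangle z^\alpha w^{\alpha'}$, where $\alpha,\alpha'$ are occupation strings. Call $A$ *admissible* if this polynomial is identically zero, or has no zero when all variables and sources have positive real parts.

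Products and traces are obtained by repeating the contraction

$$
f=c_0+c_1z+c_2w+c_3zw\ \longmapsto\ c_0+c_3,
$$

where the $c_i$ depend on the other variables. Suppose that $f$ has no zero, and put $z=w=(1-\zeta)/(1+\zeta)$. Then $(1+\zeta)^2f=A_0+A_1\zeta+A_2\zeta^2$ has no zero for $|\zeta|<1$. Hence $A_0\ne0$ and $|A_2|\le|A_0|$. Moreover,

$$
c_0+c_3=\lim_{\eta\uparrow1}\tfrac12(A_0+\eta A_2).
$$

By Hurwitz's theorem, admissibility is preserved by products, traces and limits.

*Elementary factors.* The operators $e^{s\sigma^-}$, $e^{t\sigma^+}$ and $e^{\lambda\hat n}$ with real $\lambda$ have polynomials $1+(z+s)w$, $1+z(w+t)$ and $1+e^\lambda zw$. They are admissible, since a product of two numbers with positive real parts is never negative.

For two spins, consider

$$
a(1+z_1z_2w_1w_2)+a'(z_1w_1+z_2w_2)+a''(z_1w_2+z_2w_1),
$$

where $a,a',a''>0$ obey the three triangle inequalities. Replace $w_i$ by $1/w_i$ and multiply by $w_1w_2$. This gives a quadratic form $Q$ whose eigenvalues are one half of $a+a'+a''$, $a-a'-a''$, $a'-a-a''$ and $a''-a-a'$. Exactly one is positive.

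Suppose $Q(x+iy)=0$, with all components of $x$ positive. Then $x$ and $y$ are $Q$-orthogonal and $Q(y)=Q(x)>0$. This requires two positive eigenvalues, a contradiction.

Let $\Pi_{ij}$ symmetrise spins $i$ and $j$. For $\epsilon>0$, the following two factors are therefore admissible:

- the hopping factor $e^{\epsilon(\sigma_i^+\sigma_j^-+\sigma_j^+\sigma_i^-)}$, with $(a,a',a'')=(1,\cosh\epsilon,\sinh\epsilon)$;
- the repulsion factor $\Pi_{ij}\,e^{-\epsilon\hat n_i\hat n_j+\epsilon(\hat n_i+\hat n_j)/2}$, with $(a,a',a'')=(1,e^{\epsilon/2}/2,e^{\epsilon/2}/2)$.

The second case is where repulsion is needed. Its limit $\epsilon\to0$ shows that $\Pi_{ij}$ is admissible. So is $\Pi$, which is the limit of powers of the product of all on-site $\Pi_{ij}$.

*Assembly.* Multiply these factors, one for each term of the Hamiltonian, with $\Pi$ before and after each. Use factors $e^{\lambda\hat n_i}$ for the chemical potential and to cancel the linear term in the repulsion factor. For a time step $\epsilon$, the result is

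$$
\Pi\,[1-\epsilon(K_0-s\cdot b-t\cdot b^\dagger)]+O(\epsilon^2).
$$

By the Trotter formula, every factor of $\mathcal Z_q$ is admissible. Since $\mathcal Z_q\not\equiv0$, it has no zero. ∎

Write $A(\tau)=e^{\tau K}Ae^{-\tau K}$. For $\beta\ge\tau_1\ge\dots\ge\tau_\ell\ge0$, define

$$
\Phi(z)=\big\langle e^{zA_1}(\tau_1)\cdots e^{zA_\ell}(\tau_\ell)\big\rangle,\qquad\kappa_r=(\ln\Phi)^{(r)}(0).
$$

Adding constants to the $A_j$ does not change $\kappa_r$ for $r\ge2$.

**Lemma 2.** *Assume one of the following:*

*(i) each $A_j$ has the form $v\cdot b$ with $v$ real;*

*(ii) each $A_j$ has the form $v\cdot b$ or $-v\cdot b^\dagger$ with $v\ge0$.*

*The vector $v$ may depend on $j$. Then $\kappa_2\le0$ and $|\kappa_r|\le(r-1)!\,|\kappa_2|^{r/2}$ for $r\ge2$.*

*Proof.* At finite $q$, $\Phi$ is a real polynomial with $\Phi(0)=1$. Let $\operatorname{Im}z>0$ and $\epsilon>0$.

In case (i), replace the inserted sources $zv_x$ by $zv_x+\epsilon$. Choose $|\theta|<\pi/2$ such that $e^{i\theta}z$ is imaginary. Lemma 1 applies, because $\epsilon\cos\theta>0$ and $h\cos\theta>0$.

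In case (ii), add $i\epsilon$ to all sources $s$ and $-i\epsilon$ to all sources $t$, including the field $h$. Lemma 1 applies with $\theta=-\pi/2$.

In both cases let $\epsilon\to0$. Hurwitz's theorem and complex conjugation show that all zeros $z_i$ of $\Phi$ are real. The formula $\kappa_r=-(r-1)!\sum_iz_i^{-r}$ gives both inequalities, and they persist as $q\to\infty$. ∎

## Lower bound on the pair amplitude

We prove Theorem 2. Let $v$ be a real unit vector, and set

$$
c=\sum_xv_x(b_x-\psi),\qquad D=[K,c],\qquad F(\tau)=\langle c(\tau)c\rangle .
$$

The function $F$ is real and satisfies $F(\beta-\tau)=F(\tau)$.

*Sign.* Apply Lemma 2(i) with insertions at times $\tau$ and $0$. Here $\kappa_2=2F(0)+2F(\tau)$, so

$$
F(0)+F(\tau)\le0 . \tag{S4}
$$

*Slope.* Stationarity gives $\langle Dc+cD\rangle=\langle[K,c^2]\rangle=0$. Hence

$$
F'(0)=\langle Dc\rangle=\tfrac12\langle[[K,c],c]\rangle=\Delta/2>0 .
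$$

*Curvature.* With $\alpha=\tau/\beta$,

$$
F''(\tau)=-\tfrac12\sum_{ij}\big(p_i^{1-\alpha}p_j^\alpha+p_i^\alpha p_j^{1-\alpha}\big)D_{ij}D_{ji}.
$$

The bracket is at most $p_i+p_j$. Therefore

$$
|F''|\le\sum_{ij}p_i|D_{ij}||D_{ji}|\le\langle DD^\dagger\rangle^{1/2}\langle D^\dagger D\rangle^{1/2}=:W.
$$

Since $F'(\beta/2)=0$, the time $\tau_*=\Delta/2W$ is at most $\beta/2$. Equation (S4) and Taylor's formula give

$$
-2F(0)\ge F(\tau_*)-F(0)\ge\frac{\Delta\tau_*}2-\frac{W\tau_*^2}2=\frac{\Delta^2}{8W}.
$$

For regular $k$ choose $c=(a_k+a_{-k})/\sqrt2$, and otherwise choose $c=a_k$. Translation and inversion symmetry give $F(0)=m_k$ and $W=W_k$. This proves the inequality in Eq. (4). The sum rule follows from $m_k<0$ and the Fourier identity $M^{-1}\sum_km_k=\sigma-\psi^2$. The bound on $W_k$ follows from Eq. (S3). ∎

The estimate for a real mode does not use translation invariance. For finite $U$ it holds in any trap, with $\psi$ replaced by $\langle b_x\rangle$ and $\Delta$ by $U\sum_xv_x^2\langle b_x^2\rangle$.

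## Statistics of the momentum modes

We prove Theorem 3. Call a *mode* any operator $\sum_xu_x(b_x-\psi)$ with $|u_x|\le M^{-1/2}$, or its adjoint. For modes $A_1,\dots,A_r$ and ordered times, let $\kappa(\tau_1,\dots,\tau_r)$ be the joint cumulant of $A_1(\tau_1),\dots,A_r(\tau_r)$.

*Step 1: time averages.* Let $r\ge2$ and $\delta\le\delta_0=1/(2rT_0)$. Set $I_j=[(r-j)\delta,(r-j+1)\delta]$. On the time interval $I_j$, subtract from $K$ the operator $z_j\sqrt M A_j$, omitting its constant term.

For $|z_j|<h$, all sources have positive real part and modulus at most $2h$. The resulting trace $\mathcal Z(z)$ has no zero, by Lemma 1. Positivity of its coefficients and Hölder's inequality give

$$
\frac{|\mathcal Z(z)|}{Z(h)}\le\frac{\operatorname{Tr}\,e^{-(\beta-r\delta)K(h)}e^{-r\delta K(2h)}}{Z(h)}\le e^{r\delta M[p(2h)-p(h)]}\le e^{C\delta M}.
$$

Apply the Borel–Carathéodory and Cauchy inequalities to $\ln(\mathcal Z/Z)$, which vanishes at $z=0$. They bound its derivative $\partial_1\cdots\partial_r$ at the origin by $C_h\delta M$. This derivative equals $M^{r/2}\delta^r\bar\kappa$, where $\bar\kappa$ is the mean of $\kappa$ over $I_1\times\dots\times I_r$. Hence

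$$
|\bar\kappa|\le C_h\,\delta^{1-r}M^{1-r/2}. \tag{S5}
$$

*Step 2: two-point functions.* For a mode $A$, the function $w(\tau)=\langle A^\dagger(\tau)A+A(\tau)A^\dagger\rangle$ is convex, and $w'(0)=-f_1\ge-C$. Thus $w(0)\le w(\tau)+C\tau$. Average over $\tau=\tau_1-\tau_2$ and use Eq. (S5) with $r=2$ and $\delta=\delta_0$. This gives $w(0)\le C_h$.

Since $p_i^{1-\alpha}p_j^\alpha\le p_i+p_j$, the Cauchy–Schwarz inequality then gives $|\langle A(\tau)A'\rangle|\le C_h$ for any two modes and $0\le\tau\le\beta$.

*Step 3: all moments are bounded.* By multilinearity, it suffices to consider modes with $u\ge0$, with a minus sign attached to each creation operator. Apply Lemma 2(ii) to each subset $S$ of the $r$ insertions. By Step 2, the corresponding cumulant $\kappa_r^S$ is bounded by $C_h$. The polarisation identity

$$
r!\,\kappa(\tau_1,\dots,\tau_r)=\sum_S(-1)^{r-|S|}\kappa_r^S
$$

then bounds the joint cumulant. All time-ordered moments of modes are therefore bounded by $C_h$. This includes coinciding times, with the operators in any order.

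*Step 4: equal times.* Let $A_1\cdots A_r$ be normally ordered, and let $r\delta\ge\tau_1\ge\dots\ge\tau_r\ge0$. We claim that

$$
|\langle A_1(\tau_1)\cdots A_r(\tau_r)\rangle-\langle A_1\cdots A_r\rangle|\le C_h\delta. \tag{S6}
$$

Raise $\tau_r$ to $\tau_{r-1}$, then raise both to $\tau_{r-2}$, and so on. Stop when all annihilation operators have reached the time of the last creation operator, or $\tau_1$ if there is none. The derivative with respect to the moving time inserts

$$
[K,A_j\cdots A_r]=\sum_i\Big(\prod_{l\ne i}A_l\Big)[K,A_i]+\sum_{i<i'}\Big(\prod_{l\ne i,i'}A_l\Big)[[K,A_i],A_{i'}],
$$

with all indices between $j$ and $r$. This identity holds because the double commutators contain only annihilation operators.

Each term ends with a single or double commutator $Q$ such that $\langle Q^\dagger Q\rangle\le C$. For a single commutator this is Eq. (S3). A double commutator is a sum of local operators whose coefficients have total modulus at most one, so Eq. (S2) applies.

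Each term contributes $Z^{-1}\operatorname{Tr}[e^{-(\beta-\theta)K}YQ]$. Here $Y$ is a product of modes and factors $e^{-\tau K}$, of total duration $\theta\le r\delta\le\beta/2$. By the Cauchy–Schwarz inequality, its modulus is at most

$$
\big(Z^{-1}\operatorname{Tr}\,Y^\dagger e^{-(\beta-2\theta)K}Y\big)^{1/2}\,\langle Q^\dagger Q\rangle^{1/2}.
$$

The first factor is the square root of a moment bounded in Step 3. The same argument, applied to the complex conjugate, moves the creation operators to the common time. This proves Eq. (S6).

Cumulants are polynomials in moments, so the equal-time cumulant differs from $\bar\kappa$ by at most $C_h\delta$. The choice $\delta=\delta_0M^{1/r-1/2}$ in Eq. (S5) gives the rate in Theorem 3. Equation (5) is the case $r=4$, since the modes have zero mean and momentum conservation removes the other contractions. ∎

## Contact amplitude in the condensed phase

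**Lemma 3.** *If $\rho_0>0$, then $\liminf_{h\downarrow0}\liminf_{L\to\infty}\Delta>0$.*

*Proof.* We first show that the phase of a large but fixed block of sites fluctuates little. Otherwise, measuring this phase and aligning a field with it would lower the free energy more than a uniform field can.

Place $\ell=\lfloor L/R\rfloor^d$ disjoint cubes of side $R$ in the lattice. In cube $j$, write the mean of the $b_x$ as $B_j=X_j+iP_j$, with $X_j,P_j$ Hermitian. For $0<\lambda\le1$, perform in each cube the measurement with Kraus operators

$$
\chi_\pm=\cos(\lambda P_j\mp\pi/4),\qquad\chi_\pm^2=\tfrac12(1\pm\sin2\lambda P_j).
$$

Let $\varrho$ be the Gibbs state. Denote by $\pi_\varepsilon$ the probability of the outcomes $\varepsilon\in\{\pm1\}^\ell$, and by $\varrho_\varepsilon$ the resulting state.

Averaged over its outcomes, each measurement is the equal mixture of the unitaries $e^{\pm i\lambda P_j}$. These displace each $b_x$, or rotate each spin, by $O(R^{-d})$. By Eq. (S2), they change $\langle K_0\rangle/M$ and $\langle X_j\rangle$ by at most $CR^{-d}$. A mixture of unitaries does not lower the entropy $S$, so

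$$
\sum_\varepsilon\pi_\varepsilon S(\varrho_\varepsilon)\ge S\Big(\sum_\varepsilon\pi_\varepsilon\varrho_\varepsilon\Big)-\ell\ln2\ge S(\varrho)-\ell\ln2 .
$$

We also have

$$
\sum_\varepsilon\pi_\varepsilon\,\varepsilon_j\operatorname{Tr}\varrho_\varepsilon P_j=\langle P_j\sin2\lambda P_j\rangle=:\Gamma .
$$

For $h<h'\le J$, use $\varrho_\varepsilon$ as a trial state for

$$
K_\varepsilon=K_0-2h'R^d\sum_j(X_j\cos\theta+\varepsilon_jP_j\sin\theta).
$$

Its sources have modulus at most $h'$, so positivity gives $\operatorname{Tr}e^{-\beta K_\varepsilon}\le Z(h')$. The Gibbs variational principle, averaged over $\varepsilon$, yields

$$
-p(h')\le-p(h)+2h\psi(h)-2h'[\psi(h)\cos\theta+\Gamma\sin\theta]+C(R^{-d}+R/L).
$$

Optimise over $\theta$, and use $p(h')-p(h)\le2(h'-h)\psi(h')$ and $\psi(h)\le\psi(h')$. This gives

$$
\sqrt{\psi(h)^2+\Gamma^2}\le\psi(h')+C(R^{-d}+R/L)/h'. \tag{S7}
$$

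The inequality $y\sin y\ge y^2-y^4/6$ and the bound $\langle P_j^4\rangle\le C$ give

$$
\langle P_j^2\rangle\le|\Gamma|/2\lambda+C\lambda^2 .
$$

Fix $\lambda$ with $C\lambda^2\le\rho_0/4$. By Eq. (S7), we can fix a small $h'$ and then a large $R$ such that $\limsup_{h\downarrow0}\limsup_{L\to\infty}|\Gamma|\le\lambda\rho_0/2$. For small $h$, and then large $L$, it follows that

$$
\langle B_j^2\rangle=\langle X_j^2\rangle-\langle P_j^2\rangle\ge\psi^2-\langle P_j^2\rangle\ge\rho_0/3. \tag{S8}
$$

Next we pass from the block to neighbouring sites. Since $m_k<0$,

$$
\varphi(x)-\sigma=\frac2M\sum_k|m_k|\sin^2(k\cdot x/2).
$$

The square root of the right side is subadditive in $x$. Two sites of a cube are at most $dR$ steps apart. Cubic symmetry and $\sigma\ge0$ then give $\varphi(x-y)\le(dR)^2\varphi(e)$ for any two such sites. With Eq. (S8),

$$
\varphi(e)\ge\frac{\rho_0}{3(dR)^2}.
$$

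This proves the lemma for $U=\infty$. For finite $U$, the average of Eq. (S1) with $r=2$ vanishes. Therefore

$$
4dJ\varphi(e)+2h\psi=\langle(2U\hat n_x+U-2\mu)b_x^2\rangle\le\sigma^{1/2}\langle(2U\hat n_x+U-2\mu)^2b_x^2\rangle^{1/2}\le C\sigma^{1/2}.
$$

The middle step is the Cauchy–Schwarz inequality for the functional $f\mapsto\langle f(\hat n_x)b_x^2\rangle$. This functional is positive because $\varrho$ has nonnegative matrix elements. Hence $\Delta=U\sigma$ stays bounded away from zero. ∎

## Fraction of entangled modes

The sum rule in Eq. (4) and the identity $M^{-1}\sum_kn_k=\rho-\psi^2$ give

$$
\frac1M\sum_k(|m_k|-n_k)=2\psi^2-\rho-\sigma .
$$

By the Cauchy–Schwarz inequality, $\sigma\le\rho\sqrt g$ and $m_k^2\le n_k(n_k+1)$. Each term of the sum is therefore below $1/2$, and a fraction at least $2\rho(2f_c-1-\sqrt g)$ of the terms is positive. For regular $k$, a positive term implies entanglement [14]. This proves Eq. (6).

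The bound $m_k^2\le n_k(n_k+1)$ also keeps $n_k$ away from zero in the condensed phase. This justifies dividing Eq. (5) by $n_k^2$ to obtain $g_N^{(2)}$ and $g_A^{(2)}$.

Finally, let $T=0$ and $\rho\le1$. The ground-state energy per site is at least

$$
-2dJ\rho+\tfrac12U\rho^2g-\mu\rho-2h\psi .
$$

The product of the single-site states $\sqrt{1-\rho}\,|0\rangle+\sqrt\rho\,|1\rangle$ has energy per site at most $-2dJ\rho(1-\rho)-\mu\rho$. Thus $U\rho^2g\le4dJ\rho^2+4h\psi$. In the condensed phase this gives $\sqrt g\le2\sqrt{dJ/U}$ as $h\downarrow0$, and the condition $f_c>\frac12+\sqrt{dJ/U}$ follows from Eq. (6).
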